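\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{note}{Notations}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\OD}{\overline{\mathbb{D}}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\MU}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pa}{\Phi_{attr}}
\newcommand{\Pe}{\Phi_{rep}}
\newcommand{\tg}{\widetilde{g}}

\begin{document}

\title[Parabolic renormalization for local degree three]{Parabolic renormalization for local degree three without computer assistance}
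\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang proved that a class of holomorphic maps with a cubic critical point is invariant under parabolic renormalization, with a gain of domain. His proof rests on a long list of inequalities verified by interval arithmetic. We give a short proof that can be checked by hand. The attracting petal is located by means of the Nevanlinna integral of an inverse branch, and the backward orbits are controlled by one elementary inequality between three angles.
\end{abstract}

\maketitle

\section{Introduction}

Consider a holomorphic germ $f(p)=p+a_2p^2+\cdots$ with $a_2\neq0$. Orbits leave the parabolic fixed point $0$ in one direction and come back in the opposite one, and the horn map records the passage between the two. In an exponential chart the horn map is again a germ tangent to the identity, the \emph{parabolic renormalization} $\MR_0f$.

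Shishikura \cite{Shi98} found a class of maps preserved by $\MR_0$. Inou and Shishikura \cite{IS08} found a class on which $\MR_0$ also enlarges the domain. This gain allows them to iterate near-parabolic renormalization, and their theorem is an ingredient in the construction of Julia sets of positive area \cite{BC12}. Their maps have a quadratic critical point. The analogue for a cubic critical point is due to Yang \cite{Yan15}, and it is the subject of this paper.

\subsection{The invariant class and the main result}

Yang's model is the rational map
\[
P(p)=\frac{p\,(1+p/\mu)^4}{(1+p)^2},\qquad \mu=11-4\sqrt6 .
\]
Its local degree at $cp_P=1-\frac23\sqrt6$ is three. We write $cv_P=P(cp_P)$.

\begin{defi}[The class $\MF_1$]
Given a domain $V\subset\C\setminus\{-1\}$ with $0\in V$, let $\MF_1$ consist of the maps $f=P\circ\phi^{-1}:\phi(V)\to\C$, where $\phi:V\to\C$ is univalent and \emph{normalized}, that is, $\phi(0)=0$ and $\phi'(0)=1$.
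\end{defi}

\begin{mainthm}[Yang]
One can choose a Jordan disk $V$ containing $0$ and $cp_P$, and a simply connected domain $V'\supset\overline V$, with the following property. For every $f\in\MF_1$ the renormalization $\MR_0f$ is defined and equals $P\circ\psi^{-1}$, where $\psi$ is normalized and univalent on $V'$. In particular $\MR_0(\MF_1)\subset\MF_1$.
\end{mainthm}

Our domains are explicit. The map $J(\zeta)=-4\zeta/(1+\zeta)^2$ sends $\{|\zeta|>1\}\cup\{\infty\}$ conformally onto $\C\setminus(-\infty,-1]$, and we take
\begin{equation}\label{eq:V}
V=J(\{r_0<|\zeta|\le\infty\}),\quad V'=J(\{r_1<|\zeta|\le\infty\}),\quad r_0=1+10^{-4},\quad r_1=1+10^{-5}.
\end{equation}
This $V$ is larger than the one chosen in \cite{Yan15}, so the class is smaller. It still contains every $P\circ\phi^{-1}$ with $\phi$ normalized and univalent on $\C\setminus(-\infty,-1]$. By \cite[\S5]{Yan15}, the renormalization of the parabolic cubic unicritical polynomial considered there is such a map.

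\subsection{Earlier work and the method}

As far as we know, Yang's is the only earlier proof of the Main Theorem. Ch\'eritat \cite{Che22} obtained invariant classes for all local degrees without a computer. His classes require much more covering structure than $P$ has, and his theorem does not give the statement above. Other extensions are in \cite{Kap22} and \cite{CR25}.

The plan of our proof comes from \cite{IS08} and \cite{Yan15}. One moves the fixed point to infinity, takes six tiles around the critical point, pulls them back on a spiral surface, and reads off $\psi$ in the repelling Fatou coordinate. No result of those two papers is used, and the estimates are replaced as follows.
\begin{itemize}
\item The inverse of the model at infinity is a Pick function. Its integral representation reduces the control of the attracting petal to the values of the model at two real points. The use of Pick functions for inverse branches in renormalization theory goes back to Epstein \cite{Eps86}.
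\item Much of the computation in \cite{Yan15} serves to keep the tiles away from the negative real axis. We let the spiral surface turn through a further angle $3\pi/4$, so that the tiles are allowed to cross this axis. A crude bound, Lemma \ref{lem:angle}, then locates the tiles and also proves that the surface is invariant.
\item The six tiles are parametrized together by a cube root, and Montel's theorem gives the convergence of their backward orbits.
\end{itemize}

\begin{note}
$\BH$ is the upper half-plane and $\OD(a,r)$ is a closed disk. The open sector $\{z\ne a:|\arg(z-a)|<\theta\}$ is denoted by $\V(a,\theta)$, and its closure by $\overline\V(a,\theta)$.
\end{note}

\section{Parabolic renormalization and preliminaries}

\subsection{Fatou coordinates and horn maps}

We use the local theory in the following form; see \cite{Shi00} and \cite[\S10]{Mil06}.

\begin{thm}\label{thm:fatou}
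Let $F(z)=z+\tau+O(1/z)$ near $\infty$, with $\tau\neq0$. For large $L$ put $S_{attr}=\tau\cdot\V(L,\frac{3\pi}4)$ and $S_{rep}=-S_{attr}$. These sectors are invariant under $F$ and under its local inverse respectively, and the corresponding orbits tend to $\infty$. They carry univalent maps $\Pa$ and $\Pe$, unique up to additive constants, which conjugate $F$ to $w\mapsto w+1$ and whose derivatives tend to $1/\tau$ at $\infty$. The inverse of $\Pa$ is defined on some sector $\V(L',\frac{2\pi}3)$.

The horn map $E=\Pa\circ\Pe^{-1}$, defined through the component of $S_{attr}\cap S_{rep}$ where $\im(z/\tau)>0$, extends to an upper half-plane. It commutes with $w\mapsto w+1$, and $E(w)-w$ has a finite limit as $\im w\to+\infty$.
\end{thm}

The \emph{basin} is the set of points whose orbit is defined and enters $S_{attr}$. We extend $\Pa$ to the basin by $\Pa\circ F=\Pa+1$.

For $f\in\MF_1$ we apply this to $F(z)=-4/f(-4/z)$. The critical value $v=-4/cv_P$ of $F$ will turn out to lie in the basin. As in \cite{Yan15}, the constants are fixed by $\Pa(v)=1$ and $E(w)=w+o(1)$ as $\im w\to+\infty$, and
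\[
\MR_0f=\Psi\circ E\circ\Psi^{-1},\qquad\text{where }\Psi(w)=cv_P\,e^{2\pi iw}.
\]
This defines a germ at $0$. The Main Theorem says that $P\circ\psi^{-1}$ extends it.

\subsection{Three classical facts}

\begin{lem}[Coverings]\label{lem:cover}
Let $G$ be rational, let $D\subset\EC$ be a conformal disk, and let $a\in D$. Suppose $D\setminus\{a\}$ contains no critical value. Then every component of $G^{-1}(D)$ contains exactly one preimage of $a$. On this component $G$ is conformally equivalent to a power map of the unit disk, branched only at that preimage.
\end{lem}

This is the classification of the finite coverings of a punctured disk.

\begin{lem}[Univalent maps]\label{lem:phi}
Let $\varphi(\zeta)=\zeta+\beta_0+\varphi_1(\zeta)$, with $\varphi_1(\infty)=0$, be univalent and non-zero on $\{|\zeta|>r_0\}$. Write $r=|\zeta|$ and $r'=|\zeta'|$, and take the branch of $\log(\varphi(\zeta)/\zeta)$ that vanishes at $\infty$. Then $|\beta_0|\le2r_0$ and
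\begin{gather}
\frac{(r-r_0)^2}r\le|\varphi(\zeta)|\le\frac{(r+r_0)^2}r,\qquad
\Big|\arg\frac{\varphi(\zeta)}\zeta\Big|\le\lambda(r):=\log\frac{r+r_0}{r-r_0},\label{eq:koebe}\\
|\varphi_1(\zeta)|\le\frac{r_0^2}{r-r_0},\qquad
\Big|\frac{\varphi(\zeta)-\varphi(\zeta')}{\zeta-\zeta'}-1\Big|\le\frac{r_0^2}{(r-r_0)(r'-r_0)}.\label{eq:area}
\end{gather}
\end{lem}

\begin{proof}
The bound on $\beta_0$ and \eqref{eq:koebe} are Bieberbach's inequality, the growth theorem and Grunsky's bound on the argument, applied to $x\mapsto r_0/\varphi(r_0/x)$ on the unit disk \cite[Chapters 2 and 3]{Dur83}. By the area theorem, $\varphi_1=\sum_{j\ge1}\beta_j\zeta^{-j}$ with $|\beta_j|\le r_0^{j+1}$. Summing geometric series gives \eqref{eq:area}.
\end{proof}

\begin{lem}[{Nevanlinna; see \cite[Chapter II]{Don74}}]\label{lem:pick}
Let $k$ be holomorphic on $\C\setminus[0,v]$ and real at real points. Suppose $k(\BH)\subset\BH$ and $k(z)=\alpha z+\beta+O(1/z)$ at $\infty$. Then $k(z)=\alpha z+\beta-\int\frac{d\nu(x)}{z-x}$ for a finite positive measure $\nu$ on $[0,v]$.
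\end{lem}

\subsection{Passing from $P$ to $G$}\label{sec:G}

Put $m=4/\mu$ and $c=-4/cp_P$. Direct calculation gives
\[
G(t):=\frac{-4}{P(-4/t)}=\frac{t^3(t-4)^2}{(t-m)^4},\qquad
\frac{G'(t)}{G(t)}=\frac{(t-c)^2}{t(t-m)(t-4)} .
\]
So $G$ has degree five, and its critical values are $0$, $v=G(c)$ and $\infty$. It maps $(-\infty,0)$ homeomorphically onto itself, and each of $(0,m)$, $(m,4)$, $(4,\infty)$ homeomorphically onto $(0,\infty)$.

For $t\notin[0,4]$ let $\zeta(t)$ be the solution of $t=\zeta+2+1/\zeta$ with $|\zeta|>1$, and put $r(t)=|\zeta(t)|$. Thus $-4/t=J(\zeta(t))$. The constants we need are
\begin{gather*}
m=3.3276\ldots,\qquad c=6.3191\ldots,\qquad v=16.9469\ldots,\\
b:=4m-6=7.3106\ldots,\qquad q:=\zeta(c)=4.07\ldots
\end{gather*}

By Lemma \ref{lem:cover}, the inverse of $G$ at $\infty$ extends to a univalent map $H$ on $\EC\setminus[0,v]$. It is real on the real axis, so it preserves the upper and lower half-planes. It maps $(-\infty,0)$ onto itself and $(v,\infty)$ onto $(c,\infty)$. Hence $H$ omits $[0,4]$, and we can set
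\[
h(z)=\zeta(H(z))=z-b+O(1/z).
\]

From now on fix $f=P\circ\phi^{-1}\in\MF_1$, with $V$ as in \eqref{eq:V}, and let $F(z)=-4/f(-4/z)$. The map $\varphi=-4/(\phi\circ J)$ satisfies the hypotheses of Lemma \ref{lem:phi}, and
\[
F\big(\varphi(\zeta(t))\big)=G(t)\qquad\text{when } r(t)>r_0 .
\]
Therefore $g=\varphi\circ h$ is an injective branch of $F^{-1}$, defined wherever $|h|>r_0$. We have $F(z)=z+\tau+O(1/z)$ with $\tau=b-\beta_0$. Since $|\tau-b|\le2r_0$,
\begin{equation}\label{eq:tau}
\re\tau>5.31,\qquad|\tau|<9.4,\qquad|\arg\tau|<0.28 .
\end{equation}
In particular, Theorem \ref{thm:fatou} applies.

\section{Outline of the proof of the Main Theorem}

The proof consists of four propositions, which are put together in \S\ref{sec:main}. The first one parametrizes the sheets of the model.

\begin{defi}[The domains $N$ and $N_*$]
Let $N=\{s\in\C:|\re s^3|<1\}$. The six rays on which $\re s^3=0$ cut $N$ into the tiles
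\[
N_j=\{s\in N:|\arg s-j\pi/3|<\pi/6\},\qquad j=0,\dots,5 .
\]
For $s\in N_0$ let $\sigma(s)$ be the point of $N_1$ with $\sigma(s)^3=s^3-1$. Put
\[
N_+=\{s\in N:0<\arg s<\pi/3\},\qquad N_*=N_+\cup\{s\in N:|\im s^3|<50\}.
\]
The domains $N$ and $N_*$ are star-shaped about $0$, and $\sigma(N_0\cap N_*)=N_1\cap N_*$.
\end{defi}

\begin{prop}[Covering structure]\label{prop:kappa}
There is a locally univalent surjection $\kappa:N\to\C\setminus[0,4]$ with $G(\kappa(s))=ve^{-2\pi is^3}$ such that:
\begin{enumerate}
\item[(a)] two distinct points have the same image if and only if they are $s$ and $\sigma(s)$ for some $s\in N_0$;
\item[(b)] $\kappa(N_*)$ contains every $t\in\C\setminus[0,4]$ with $r(t)>r_1$, and $\kappa(N_+)$ contains every $t\in\C$ with $|t|>100$.
\end{enumerate}
\end{prop}

The second one locates the attracting petal. Put $\Sigma=\overline\V(v,\frac\pi6)$.

\begin{prop}[Attracting Fatou coordinate]\label{prop:attr}
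The point $v$ lies in the basin. The local inverse of $\Pa$ extends to a univalent map $\chi$ on $\{\re w>0\}$ with $\chi(1)=v$ and $\chi(w)=g(\chi(w+1))$. Moreover:
\begin{enumerate}
\item[(a)] if $\re w\ge1$ and $w\ne1$, then
\[
\Big|\arg\frac{\chi(w)-v}{w-1}\Big|<\frac\pi3,\qquad1\le\Big|\frac{\chi(w)-v}{w-1}\Big|\le19 ;
\]
\item[(b)] $|\chi(w)|>\frac12$ and $|\arg\chi(w)|<\frac{5\pi}6$ whenever $\re w>0$;
\item[(c)] $\Sigma$ lies in the basin, and $\re\Pa\ge1$ on $\Sigma$.
\end{enumerate}
\end{prop}

The third one continues $g$ to a spiral surface, which we draw in the coordinate $u=\log z$.

\begin{defi}[The surface $X$]
Let $R=5000$. The set $X$ consists of the points $u\in\C$ such that $e^u\notin\Sigma$, $|e^u|>10^{-5}$, and at least one of the following holds:
\[
0<\im u<2\pi,\qquad\text{or}\qquad-\tfrac{7\pi}4<\im u<2\pi+\tfrac{7\pi}4\ \text{ and }\ |e^u|<R .
\]
\end{defi}

\begin{prop}[Lift of $g$]\label{prop:lift}
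There is a holomorphic map $\tg:X\to\C$ with $F(e^{\tg(u)})=e^u$ such that:
\begin{enumerate}
\item[(a)] $e^{\tg(u)}=g(e^u)$ if $0<\im u<2\pi$, and in particular if $|e^u|\ge R$;
\item[(b)] $\tg(u)\in X$ unless $e^{\tg(u)}\in\Sigma$.
\end{enumerate}
\end{prop}

The last one places the six tiles on this surface.

\begin{prop}[Domains around the critical point]\label{prop:tiles}
There is a holomorphic map $\Lambda:N_*\to X$ such that $\Theta=e^\Lambda$ is injective and:
\begin{enumerate}
\item[(a)] $F(\Theta(s))=\chi(1+s^3)$, and hence $\Pa(\Theta(s))=s^3$;
\item[(b)] $\Theta(s)=\chi(s^3)$ and $\tg(\Lambda(s))=\Lambda(\sigma(s))$ for $s\in N_0\cap N_*$;
\item[(c)] $\Theta(s)\sim\tau s^3$ as $s\to\infty$ in $N_+$.
\end{enumerate}
\end{prop}

These propositions are proved in \S\S\ref{sec:kappa}--\ref{sec:tiles}.

\section{Estimates on $G$}

\begin{lem}\label{lem:size}
\begin{enumerate}
\item[(a)] If $|t|\le1$, then $|G(t)|\le|t|^3/3$.
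\item[(b)] If $|t-4|\le\frac1{36}$, then $|G(t)|<\frac12$.
\item[(c)] If $|t-m|\le\frac16$, then $|G(t)|>R$.
\item[(d)] If $|t|\ge100$, then $|G(t)|>\frac34|t|$.
\item[(e)] If $r(t)>r_0$, then $|\varphi(\zeta(t))|\le\max\{200,2|G(t)|\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) we have $|t-m|\ge2.32$ and $|t-4|\le|t-m|+0.68$, so $|t-4|/|t-m|^2<0.56$. The triangle inequality gives
\[
|G|\le\frac{4.03^3}{36^2\cdot0.64^4}\ \text{ in (b)},\qquad
|G|\ge\frac{3^3\cdot6^4}{2^2}\ \text{ in (c)},\qquad
\frac{|G|}{|t|}\ge\frac{0.96^2}{1.04^4}\ \text{ in (d)}.
\]
By \eqref{eq:koebe}, $|\varphi(\zeta(t))|\le r(t)+4\le|t|+7$. Together with (d), this proves (e).
\end{proof}

The next lemma bounds $r(t)-1$ from below. Its source is the fact that the argument of $G$, followed through the upper half-plane, equals $-2\pi$ on $(0,m)$ and $2\pi$ on $(m,4)$. We will use the identity
\begin{equation}\label{eq:ellipse}
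|t|+|t-4|-4=\frac{2(r-1)^2}r,\qquad r=r(t),
\end{equation}
which follows from $|t|=|\zeta+1|^2/r$ and $|t-4|=|\zeta-1|^2/r$.

\begin{lem}\label{lem:angle}
For $t\in\overline\BH\setminus[0,4]$ put
\[
A(t)=3\arg t-4\arg(t-m)+2\arg(t-4),
\]
with all three arguments in $[0,\pi]$. If $0<\varepsilon\le\frac\pi6$ and $|A(t)|\le2\pi-7\varepsilon$, then
\[
r(t)-1\ge\tfrac12\sin\varepsilon\cdot\min\big\{|t|^{1/2},\,|t-m|,\,|t-4|^{1/2}\big\}.
\]
\end{lem}

\begin{proof}
If $\arg t\ge\varepsilon$, then \eqref{eq:ellipse} gives
\[
2(r-1)^2\ge|t|-\re t\ge2|t|\sin^2(\varepsilon/2),
\]
and we are done because $\sin(\varepsilon/2)\ge\frac12\sin\varepsilon$. The case $\arg(t-4)\le\pi-\varepsilon$ is the same, with $4-t$ in place of $t$. If $\varepsilon\le\arg(t-m)\le\pi-\varepsilon$, then
\[
2(r-1)\ge r-1/r\ge\im t\ge|t-m|\sin\varepsilon .
\]
Suppose none of these cases occurs. If $\arg(t-m)>\pi-\varepsilon$, then $A<-2\pi+7\varepsilon$. If $\arg(t-m)<\varepsilon$, then $A>2\pi-6\varepsilon$. Both contradict the hypothesis.
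\end{proof}

We will need three values of the decreasing function $\lambda$. At $r=\frac54,\frac{25}{24},\frac{109}{108}$ the quotient $(r+r_0)/(r-r_0)$ is less than $10$, $50$, $240$ respectively. Since $e^{\pi/4}>2.19$,
\begin{equation}\label{eq:lambda}
\lambda(\tfrac54)<\tfrac{3\pi}4,\qquad\lambda(\tfrac{25}{24})<\tfrac{5\pi}4,\qquad\lambda(\tfrac{109}{108})<\tfrac{7\pi}4 .
\end{equation}
Also, by \eqref{eq:koebe},
\begin{equation}\label{eq:rho}
|\varphi(\zeta)|>10^{-5}\qquad\text{if }|\zeta|\ge\tfrac{109}{108}.
\end{equation}

\section{Covering structure of $G$}\label{sec:kappa}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
The map $s\mapsto ve^{-2\pi is^3}$ omits the critical values of $G$ on $N\setminus\{0\}$. At $0$ it takes the value $v$ with local degree three. So it has three local lifts under $G$ that send $0$ to $c$, and each continues along rays to a locally univalent map on $N$. Let $\kappa$ be the lift that equals $H(ve^{-2\pi is^3})$ on $N_+$.

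(a) The six rays of $N$ are sent to the six lifts of $(0,v]$ and $[v,\infty)$ that start at $c$. These lifts are disjoint except at $c$, and they do not meet $[0,4]$. Call their union $T$. A positive number other than $v$ has three preimages in $T$ and two in $(0,4)$. As $G$ has degree five,
\[
G^{-1}([0,\infty])=[0,4]\cup T\cup\{\infty\}.
\]
The complement of this set consists of five faces, each mapped conformally onto $\C\setminus[0,\infty)$. The map $\kappa$ sends every tile $N_j$ conformally onto a face.

Since $\C\setminus[0,4]$ is connected, each face has a boundary point on $T$. Since $\kappa$ is open, each face is therefore the image of a tile. The tiles $N_0$ and $N_1$ both meet $N_+$, so both are sent to the face $H(\C\setminus[0,\infty))$, and $\kappa\circ\sigma=\kappa$ on $N_0$. The other four tiles must be sent to the other four faces, one to each. This proves (a) and the surjectivity of $\kappa$.

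(b) By Lemma \ref{lem:size}(d), $|G|>v$ on the connected set $\{100<|t|\le\infty\}$. Hence $t=H(G(t))$ there, and the finite points of this set lie in $\kappa(N_+)$.

Now let $|t|\le100$ and $r(t)>r_1$. By \eqref{eq:ellipse}, the distance from $t$ to $[0,4]$ exceeds $10^{-11}$. The formula for $G$ then gives $10^{-70}<|G(t)|/v<10^{70}$. If $t=\kappa(s)$, this quotient equals $e^{2\pi\im s^3}$. Thus $|\im s^3|<50$.
\end{proof}

\section{The attracting Fatou coordinate}

Apply Lemma \ref{lem:pick} to $h$ and to $-1/h$. There are positive measures $\nu$ and $\nu'$ on $[0,v]$ with
\[
h(z)=z-b-M(z),\qquad M(z)=\int\frac{d\nu(x)}{z-x},\qquad\frac1{h(z)}=\int\frac{d\nu'(x)}{z-x}.
\]
It follows that $\im h(z)\ge\im z$ on $\BH$, and that
\begin{equation}\label{eq:dd}
\frac{h(z)-h(z')}{z-z'}=1+\int\frac{d\nu(x)}{(z-x)(z'-x)} .
\end{equation}
For $a>v$ and $\delta>0$ it also follows that
\begin{equation}\label{eq:hlow}
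|h(z)|\ge\delta\,h(a)\qquad\text{if }|z-x|\ge\delta(a-x)\text{ for all }x\in[0,v].
\end{equation}

On $(v,\infty)$ the function $h$ is increasing, while $M$ is decreasing and convex. We evaluate the model at two points:
\begin{align*}
G(12)&<110592/8.672^4<19.56,&\zeta(12)&=5+\sqrt{24}>9.89,\\
G(18)&<1143072/14.67^4<24.76,&\zeta(18)&=8+\sqrt{63}>15.93 .
\end{align*}
Thus $h(19.56)>9.89$ and $h(24.76)>15.93$. Put $a_n=16.96+5.2\,n$. Since $b>7.31$, we obtain
\begin{equation}\label{eq:M}
M(a_1-2.6)<2.36,\qquad M(a_2-2.6)<1.52 .
\end{equation}
By convexity $M(a_1)<2$, and so
\begin{equation}\label{eq:ha}
h(a_n)>5.2\,n+7.6\qquad(n\ge1).
\end{equation}

\begin{lem}\label{lem:sector}
The map $g$ is defined on $\V(v,\frac{5\pi}6)$, and there $|g|>\frac12$ and $|\arg g|<\frac{5\pi}6$.
\end{lem}

\begin{proof}
For $z\in\BH$ and real $z'>v$, the right side of \eqref{eq:dd} has non-positive imaginary part. Hence $0<\arg(h(z)-h(z'))\le\arg(z-z')$. By symmetry, $h$ maps $\V(z',\frac{5\pi}6)$ into $\V(h(z'),\frac{5\pi}6)$. Letting $z'$ decrease to $v$, we see that $h$ maps $\V(v,\frac{5\pi}6)$ into $\V(q,\frac{5\pi}6)$.

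A point $\zeta$ of the last sector lies at distance at least $q/2>2.03$ from the cone $K=\C\setminus\V(0,\frac{5\pi}6)$. In particular $r=|\zeta|>2.03$, and $|\varphi(\zeta)|>\frac12$ by \eqref{eq:koebe}. Moreover, every point of $K\setminus\{0\}$ makes an angle of at least $\arcsin(q/2r)$ with $\zeta$. Comparing derivatives shows that $\log\frac{1+y}{1-y}\le\arcsin2y$ for $0\le y\le\frac12$. Therefore $\lambda(r)\le\arcsin(2r_0/r)<\arcsin(q/2r)$, and $\varphi(\zeta)\notin K$.
\end{proof}

\begin{lem}\label{lem:orbit}
The orbit $v_n=F^{n}(v)$ is defined for all $n$, and $g(v_{n+1})=v_n$. For $n\ge1$ and $x\in[0,v]$ we have
\[
\re v_n\ge a_n,\qquad\Big|\arg\frac{v_n-x}\tau\Big|\le0.28 .
\]
\end{lem}

\begin{proof}
Let $\re z\ge a_1$. Then $1/(z-x)$ lies in the closed disk with diameter $[0,1/(a_1-x)]$, so $M(z)\in\OD(1,1)$. By \eqref{eq:hlow} and \eqref{eq:ha}, $|h(z)|>12.8$, so $|\varphi_1(h(z))|<0.09$. Hence
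\[
z-g(z)=\tau+M(z)-\varphi_1(h(z))\in\Delta:=\OD(\tau+1,1.09).
\]
By \eqref{eq:tau}, the real part is at least $5.22$ on $\Delta$. If $\re y\ge v$, then $y+\Delta\subset\{\re z\ge a_1\}$, and $z\mapsto y+z-g(z)$ maps the disk $y+\Delta$ into itself. A fixed point $z$, which exists by Brouwer's theorem, satisfies $g(z)=y$ and thus $F(y)=z$.

By induction the orbit is defined, $g(v_{n+1})=v_n$ and $v_{n+1}-v_n\in\Delta$. This gives $\re v_n\ge v+5.22\,n\ge a_n$. Finally, the convex cone $\tau\cdot\overline\V(0,0.28)$ contains $[0,\infty)$ and $\OD(\tau,1.09)$, by \eqref{eq:tau}. So it contains $\Delta$, and hence $v_n-x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:attr}]
Since $v_n\to\infty$, we have $v_n\sim n\tau$, and $v$ lies in the basin. Let $\chi_0$ be the local inverse of $\Pa$ given by Theorem \ref{thm:fatou}, so that $\chi_0(n+1)=v_n$ for large $n$.

(a) Fix $w\neq1$ with $\re w\ge1$. For large $n$ put $z_n=\chi_0(w+n)$. We extend this sequence downwards by $z_{n-1}=g(z_n)$, and we follow the ratio
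\[
\rho_n=\frac{z_n-v_n}{\tau(w-1)} .
\]
As $\chi_0'\to\tau$, we can start at a large index $n_0$ with $|\rho_{n_0}-1|\le0.004$.

Suppose that $n\ge1$, that $z_n$ is defined, and that $|\arg\rho_n|\le\frac12$. Let $x\in[0,v]$. By Lemma \ref{lem:orbit}, the angle between $z_n-v_n$ and $v_n-x$ is at most $\frac\pi2+\frac12+0.28<\frac{3\pi}4$. Therefore
\[
\sqrt2\,|z_n-x|\ge|v_n-x|\ge a_n-x .
\]
Now \eqref{eq:hlow} and \eqref{eq:ha} give
\[
|h(v_n)|-r_0\ge5.2(n+1),\qquad|h(z_n)|-r_0\ge5.2(n+1)/\sqrt2 .
\]
So $z_{n-1}=g(z_n)$ is defined. By \eqref{eq:dd} and \eqref{eq:area}, $\rho_{n-1}=\rho_n(1+\xi_n)(1+\xi_n')$, where
\begin{align*}
|\xi_n|&\le\sqrt2\int\frac{d\nu(x)}{(a_n-x)^2-2.6^2}=\frac{\sqrt2}{5.2}\big(M(a_n-2.6)-M(a_n+2.6)\big),\\
|\xi_n'|&\le\frac{\sqrt2\,r_0^2}{5.2^2(n+1)^2}\le\frac1{19(n+1)^2}.
\end{align*}
The first bounds telescope. By \eqref{eq:M}, their sum is less than $0.414$ over $n\ge2$, and less than $0.642$ over $n\ge1$. The sum of the second bounds over $n\ge1$ is $(\frac{\pi^2}6-1)/19<0.034$.

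If $\sum|y_j|\le S<1$, then $\prod(1+y_j)$ has modulus in $[1-S,e^S]$, and its argument is at most $\sum\arcsin|y_j|\le\arcsin S$ in absolute value. For $n\ge2$ this applies to $\rho_{n-1}$ with
\[
S=0.004+0.414+0.034<\sin\tfrac12 .
\]
So the induction continues down to $n=1$, and $z_0$ is defined. It applies to $\rho_0$ with
\[
S=0.004+0.642+0.034=0.68<\sin0.76 .
\]
Thus $|\arg\rho_0|<0.76$ and $0.32\le|\rho_0|<2$. Put $\chi(w)=z_0$ and $\chi(1)=v$. Then (a) follows from \eqref{eq:tau}, because $0.76+0.28<\frac\pi3$.

(b) If $\re w>0$, then $\chi(w+1)\in\V(v,\frac{5\pi}6)$ by (a). By Lemma \ref{lem:sector}, $\chi(w)=g(\chi(w+1))$ is defined and satisfies (b). On the whole right half-plane we now have $\chi(w)=g^n(\chi_0(w+n))$ for all large $n$. Hence $\chi$ is holomorphic and injective, it takes values in the basin, and $\Pa(\chi(w))=w$.

(c) By (a), $\chi(w)\to\infty$ as $w\to\infty$ with $\re w\ge1$. So the boundary in $\C$ of the open set $\chi(\{\re w>1\})$ lies on the curve $\chi(\{\re w=1\})$. Again by (a), this curve meets $\Sigma$ only at $v$. The set $\Sigma\setminus\{v\}$ is connected and contains $v_n=\chi(n+1)$ for large $n$. It therefore lies in $\chi(\{\re w>1\})$.
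\end{proof}

\section{Lifting $g$ to $X$}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
Let $Z$ be the strip $\{-2\pi<\im u<4\pi\}$ with the two half-lines $[\log v,\infty)$ and $[\log v,\infty)+2\pi i$ removed. It is simply connected, it contains $X$, and $e^u$ omits the critical values of $G$ on it. So $H(e^u)$ extends from $\{0<\im u<2\pi\}$ to a holomorphic map $\ell$ on $Z$ with $G(\ell(u))=e^u$. This map satisfies $\ell(\overline u+2\pi i)=\overline{\ell(u)}$.

\medskip
\emph{Step 1: $\ell$ omits $[0,\infty)$ and the disk $\OD(4,\frac1{36})$.} On these two sets $G$ takes values in $[0,\infty]$ and in $\{|z|<\frac12\}$ respectively. So we need only consider the half-strip $Z_-=Z\cap\{\re u<\log v\}$.

Let $\Omega$ be the component of $\{|G|<v\}$ that contains $0$. By Lemma \ref{lem:cover}, $4\notin\Omega$, so $\Omega$ is disjoint from $\OD(4,\frac1{36})$. By the same lemma, $G=k^3$ on $\Omega$, where $k$ is univalent and real at real points. On the line $\im u=\pi$ the map $\ell$ is negative, and it tends to $0$ at the left end. Hence $\ell(Z_-)\subset\Omega$, and $k(\ell(u))=e^{(u+2\pi i)/3}$ on $Z_-$. The last number is never in $[0,\infty)$, whereas $k\ge0$ on $\Omega\cap[0,\infty)$. This proves the claim.

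\medskip
\emph{Step 2: $r(\ell(u))\ge\frac{109}{108}$ on $X$.} If $|e^u|\ge R$, then $r(\ell(u))=|h(e^u)|\ge h(|e^u|)>q$ by \eqref{eq:hlow}. So assume $|e^u|<R$ and, by symmetry, $\im u\le\pi$.

With arguments taken in $(0,2\pi)$, the function $3\log t-4\log(t-m)+2\log(t-4)$ is a logarithm of $G$ on $\C\setminus[0,\infty)$. Its imaginary part is $\pi$ on the negative axis. By Step 1 and connectedness, its value at $\ell(u)$ is $u$ throughout $Z$. In particular $\ell(u)$ is real only if $\im u=\pi$, so $\ell$ maps the connected set $Z\cap\{\im u<\pi\}$ into $\BH$. Our point $t=\ell(u)$ thus lies in $\overline\BH$, and
\[
A(t)=\im u\in(-\tfrac{7\pi}4,\pi].
\]
Since $10^{-5}<|G(t)|<R$, Lemma \ref{lem:size}(a),(c) give $|t|>\frac1{36}$ and $|t-m|>\frac16$. Step 1 gives $|t-4|>\frac1{36}$. Apply Lemma \ref{lem:angle} with $\varepsilon=\frac\pi{28}$. As $\sin\varepsilon>\frac19$, we get $r(t)-1\ge\frac1{108}$.

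\medskip
\emph{Step 3: the map $\tg$.} For $u\in X$ put $\zeta=\zeta(\ell(u))$, which is not a positive number by Step 1, and define
\begin{equation}\label{eq:tg}
\tg(u)=\log\zeta+\log\frac{\varphi(\zeta)}\zeta,\qquad0<\arg\zeta<2\pi .
\end{equation}
Then $F(e^{\tg(u)})=e^u$, and (a) holds. Put $z=e^{\tg(u)}$. By Step 2, \eqref{eq:lambda} and \eqref{eq:rho},
\[
|z|>10^{-5},\qquad-\tfrac{7\pi}4<\im\tg(u)<2\pi+\tfrac{7\pi}4 .
\]
This proves (b) if $|z|<R$. If $|z|\ge R$, then $|\zeta|\ge R-4$, so $\lambda(|\zeta|)<0.01$ and $-0.01<\im\tg(u)<2\pi+0.01$. But $\Sigma$ contains every point of modulus at least $R$ and argument in $[-0.01,0.01]$. Hence either $z\in\Sigma$ or $0<\im\tg(u)<2\pi$.
\end{proof}

\section{Locating the domains around the critical point}\label{sec:tiles}

\begin{proof}[Proof of Proposition \ref{prop:tiles}]
Let $\MU$ be the component of $G^{-1}(\C\setminus(-\infty,0])$ that contains $c$. By Lemma \ref{lem:cover}, $G$ is a triple cover on $\MU$, and $c$ is the only preimage of $v$ in $\MU$. If $\MU$ met $(0,m)$ or $(m,4)$, it would contain that interval, and with it a second preimage of $v$. Hence $\MU\subset\C\setminus(-\infty,4]$. The principal value of $\arg G$ on $\MU\cap\overline\BH$ therefore equals $A$, since both are continuations of the value $0$ at $c$.

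By Proposition \ref{prop:attr}, $w\mapsto\chi(1+w)$ is a univalent map from $\{|\re w|<1\}$ into $\C\setminus(-\infty,0]$ that sends $0$ to $v$. It lifts to the triple covers, giving a univalent map
\[
\theta:N\to\MU,\qquad G(\theta(s))=\chi(1+s^3).
\]
For $s\in N_0$ the point $\chi(1+s^3)$ lies in $\V(v,\frac{5\pi}6)$, and $H$ maps this sector into $\MU$. So among the three lifts we can choose the one with $\theta(s)=H(\chi(1+s^3))$ on $N_0$. With $\zeta=\zeta(\theta(s))$, define
\begin{equation}\label{eq:Lambda}
\Lambda(s)=\log\zeta+\log\frac{\varphi(\zeta)}\zeta,\qquad|\arg\zeta|<\pi,
\end{equation}
so that $\Theta(s)=\varphi(\zeta)$. We check that this is defined on $N_*$ and takes values in $X$.

\medskip
\emph{Case 1: $|\im s^3|<50$.} Put $w=1+s^3$ and $t=\theta(s)$. If $\re w\ge1$, then $|\chi(w)|<17+19\cdot51<1000$ by Proposition \ref{prop:attr}(a). If $\re w<1$, then $\chi(w)=g(\chi(w+1))$ and Lemma \ref{lem:size}(e) give $|\chi(w)|\le2000$. With Proposition \ref{prop:attr}(b), we obtain
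\[
\tfrac12<|G(t)|\le2000,\qquad|\arg G(t)|<\tfrac{5\pi}6 .
\]
By Lemma \ref{lem:size}, $|t|>1$, $|t-m|>\frac16$ and $|t-4|>\frac1{36}$. Apply Lemma \ref{lem:angle} to $t$ or $\overline t$, with $\varepsilon=\frac\pi6$.
\begin{itemize}
\item If $\re t>2$, we get $r(t)\ge\frac{25}{24}$, and here $|\arg\zeta|<\frac\pi2$.
\item If $\re t\le2$, the minimum in the lemma is at least $1$, so $r(t)\ge\frac54$.
\end{itemize}
In both cases $\Lambda(s)$ is defined, and $|\im\Lambda(s)|<\frac{7\pi}4$ by \eqref{eq:lambda}. By \eqref{eq:rho} and Lemma \ref{lem:size}(e), $10^{-5}<|\Theta(s)|\le4000<R$.

\medskip
\emph{Case 2: $s\in N_+$ and $\im s^3\ge50$.} If $1\le\re w\le2$ and $\im w\ge50$, Proposition \ref{prop:attr}(a) gives $|\chi(w)-v|\ge50$ and $\frac12<\arg(\chi(w)-v)<\frac{5\pi}6$. So $\im\chi(w)>20$. If $\im z>10$, then $\im h(z)\ge\im z$, and Lemma \ref{lem:phi} gives $\im g(z)>\im z-3$. Hence $\im\chi(1+s^3)>17$ for all $s$ under consideration.

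These points $s$ form a connected set that meets $N_0$. By uniqueness of lifts, $\theta(s)=H(\chi(1+s^3))$ on this set. Thus $\im\zeta>17$, and $\Theta(s)=g(\chi(1+s^3))$ has imaginary part greater than $14$. Since $0<\arg\zeta<\pi$ and $\lambda(|\zeta|)<\pi$, it follows that $0<\im\Lambda(s)<\pi$.

\medskip
So $\Theta=\varphi\circ\zeta\circ\theta$ is defined and injective on $N_*$, and (a) holds. As $\re\Pa(\Theta(s))=\re s^3<1$, Proposition \ref{prop:attr}(c) shows that $\Theta(s)\notin\Sigma$. In both cases, then, $\Lambda(s)\in X$. Part (c) follows from $\Theta(s)=g(\chi(1+s^3))$ in Case 2 and from Theorem \ref{thm:fatou}.

For $s\in N_0\cap N_*$ we have $\Theta(s)=g(\chi(1+s^3))=\chi(s^3)$. If moreover $\im s^3\ge50$, then both $s$ and $\sigma(s)$ fall under Case 2, and
\[
\ell(\Lambda(s))=H(\chi(s^3))=\theta(\sigma(s))\in\BH .
\]
Formulas \eqref{eq:tg} and \eqref{eq:Lambda} use the same logarithm on $\BH$, so $\tg(\Lambda(s))=\Lambda(\sigma(s))$. This identity extends analytically to the connected set $N_0\cap N_*$, which proves (b).
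\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

The sets in \eqref{eq:V} are Jordan disks with $\overline V\subset V'\subset\C\setminus\{-1\}$, and $V$ contains $0=J(\infty)$ and $cp_P=J(q)$. It remains to construct $\psi$. Choose $L$ in Theorem \ref{thm:fatou} so large that, on $S_{rep}$, we have $|z|\ge R$ and $g$ is the local inverse of $F$.

\medskip
\emph{Backward orbits.} For $s\in N_*$ put
\[
z_n(s)=\exp\tg^{\,n}(\Lambda(s)),\qquad n\ge0 .
\]
These points are all defined. Indeed, once $z_n(s)$ is defined, $F^n(z_n(s))=\Theta(s)$, so $\Pa(z_n(s))=s^3-n$ has real part less than $1$. Then $z_n(s)\notin\Sigma$ by Proposition \ref{prop:attr}(c), and $\tg^{\,n}(\Lambda(s))\in X$ by Proposition \ref{prop:lift}(b) and induction.

The holomorphic functions $z_n$ omit $\Sigma$, so they form a normal family. If $s\in N_+$ is large, then $z_0(s)\in S_{rep}$ by Proposition \ref{prop:tiles}(c), and $z_n(s)=g^n(z_0(s))\to\infty$ by Proposition \ref{prop:lift}(a). Since $N_*$ is connected, $z_n\to\infty$ on all of $N_*$. For each $s$ we then have $z_{n+1}(s)=g(z_n(s))$ eventually, so $z_n(s)\sim-n\tau$ and the sequence enters $S_{rep}$. Therefore
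\[
W(s)=\Pe(z_n(s))+n\qquad(n\text{ large})
\]
is independent of $n$ and holomorphic on $N_*$.

\medskip
\emph{Definition of $\psi$.} For $s\in N_0\cap N_*$, Proposition \ref{prop:tiles}(b) gives $z_n(\sigma(s))=z_{n+1}(s)$, and so $W(\sigma(s))=W(s)-1$. By Proposition \ref{prop:kappa}, the formula
\[
\psi(p)=\Psi(W(s)),\qquad p=-4/\kappa(s),\quad s\in N_*,
\]
defines a holomorphic map $\psi:V'\setminus\{0\}\to\C\setminus\{0\}$.

\medskip
\emph{Injectivity.} Suppose $\Psi(W(s))=\Psi(W(s'))$. We may assume that $W(s')=W(s)-j$ for an integer $j\ge0$. As $\Pe$ is injective, $z_n(s')=z_{n+j}(s)$ for large $n$. Applying $F^n$ gives $\Theta(s')=z_j(s)$, and applying $\Pa$ gives $(s')^3=s^3-j$. Since $s,s'\in N$, this forces $j\in\{0,1\}$.

If $j=0$, then $s'=s$ because $\Theta$ is injective. If $j=1$, then $0<\re s^3<1$ and
\[
\Theta(s)=F(\Theta(s'))=\chi(s^3).
\]
By Proposition \ref{prop:tiles}(b), $\Theta$ takes this value at the cube root of $s^3$ that lies in $N_0\cap N_*$. Hence $s\in N_0$. Then $\Theta(s')=z_1(s)=\Theta(\sigma(s))$, so $s'=\sigma(s)$. In either case $\kappa(s')=\kappa(s)$, and $\psi$ is injective.

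\medskip
\emph{Identification with $\MR_0f$.} By Proposition \ref{prop:kappa}, a small $p\ne0$ can be written as $-4/\kappa(s)$ with $s\in N_+$, and
\[
P(p)=-4/G(\kappa(s))=\Psi(s^3).
\]
As $p\to0$ we have $\im s^3\to+\infty$. By Proposition \ref{prop:tiles}(c), $\Theta(s)$ then lies in the upper component of $S_{attr}\cap S_{rep}$, and $W(s)=\Pe(\Theta(s))\sim s^3$. Hence
\begin{equation}\label{eq:E}
E(W(s))=\Pa(\Theta(s))=s^3 .
\end{equation}
The normalization of $E$ gives $W(s)-s^3\to0$, that is, $\psi(p)/P(p)\to1$. So $\psi$ extends to a normalized univalent map on $V'$. Applying $\Psi$ to \eqref{eq:E}, we obtain $\MR_0f\circ\psi=P$ near $0$. Thus $P\circ\psi^{-1}$ extends the germ $\MR_0f$ to $\psi(V')$, and its restriction to $\psi(V)$ belongs to $\MF_1$. \qed

\medskip
This extension agrees with the one obtained by iteration. Indeed, for every $s\in N_*$ the orbit of $z_n(s)$ under $F$ is defined and runs from $S_{rep}$ through $\Theta(s)$ into $S_{attr}$. So \eqref{eq:E} holds on all of $N_*$ for the horn map extended by the dynamics.

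\section{Remarks on the constants}

The bound $|\beta_0|\le2r_0$ and the two values in \eqref{eq:M} determine the angle $\frac{5\pi}6$ in Proposition \ref{prop:attr}(b). This angle allows $\varepsilon=\frac\pi6$ in Lemma \ref{lem:angle}, which places the tiles within the angle $\frac{7\pi}4$. The margin $2\pi-\frac{7\pi}4$ allows $\varepsilon=\frac\pi{28}$, which is enough for the invariance of $X$.

The choice of $r_0$, of the height $50$ and of $R$ is not delicate. The part of the slit plane lost by cutting the tiles at a given height shrinks exponentially with that height, whereas the radius $R$ needed to contain them grows only linearly. We can therefore take $r_0$ so close to $1$ that it has almost no effect on the estimates.

\end{document}
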